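\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Def}{Definition}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ar}{\mathbb{R}}
\newcommand{\en}{\mathbb{N}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{A}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\BV}{\mathit{BV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\dual}[2]{\langle #1,#2\rangle}

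\begin{document}

\title[Non-associative elastoplasticity]{Existence and $\BV$-norm stability for non-associative elastoplasticity \\ without regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quasistatic problem of small strain elastoplasticity, with a smooth yield function and a \emph{non-associated flow rule}, has global strong solutions whenever the hardening modulus stays above \emph{Hill's second order work threshold}. The solutions depend upper semicontinuously on the data in the $\BV$-norm. No viscosity, gradient term or mollification is added to the model, and the threshold cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

The rate independent response of soils, rocks, concrete and metals is commonly described by the following system (cf.\ \cite{Hil58, MaiHue79, RudRic75}). Let $\Omega\subseteq\ar^d$ be the region occupied by the body. One looks for a displacement $u$, a state $z=(\sigma,\xi)$ made of the stress $\sigma$ and of internal variables $\xi$, and a plastic multiplier $\lambda$, all defined on $[0,T]\times\Omega$, such that
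\begin{gather}
 \sigma'=\CC(z)\big(\eps'-\lambda\,\mm(z)\big),\qquad \xi'=\lambda\,\kk(z), \label{law}\\
 F(z)\le 0,\qquad \lambda\ge0,\qquad \lambda F(z)=0, \label{compl}\\
 \eps=Eu:=\tfrac12(\nabla u+\nabla u^{\top}), \label{strain}
\end{gather}
and such that $\sigma$ is at every time in equilibrium with the loads. Here the prime is the time derivative, $\CC$ is the elasticity tensor, $F$ the yield function, $\mm$ the direction of plastic flow, and $\kk$ the hardening rule. The \emph{normal} to the yield surface and the \emph{hardening modulus} are
\begin{equation}\label{n and h}
 \nn:=\nabla_\sigma F,\qquad h:=-\nabla_\xi F\cdot\kk .
\end{equation}

The flow rule is called \emph{associated} if $\mm=\nn$. If moreover $\CC$ is constant, $F$ is convex and $\kk=-\nabla_\xi F$, then the problem is a sweeping process in $L^2(\Omega)$ driven by a convex set of constant shape, that is, a \emph{play operator}. In this case existence and uniqueness are classical (cf.\ \cite{Mor77, Joh78, Kre96}). Continuous dependence in the $\BV$-norm was proved by Krej\v c\'{\i} \cite{Kre96} for absolutely continuous inputs, and by Kopfov\'a and Recupero \cite{KopRec16} for inputs of bounded variation.

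Frictional materials dilate much less than an associated rule predicts, so that $\mm\neq\nn$ is the usual situation in geomechanics. Monotonicity is then lost. At a single material point, non-monotone laws can often be handled through the local Lipschitz continuity of the play operator in the $\BV$-norm (cf.\ \cite{BroKre98, BroKreSch04}). For the boundary value problem, the available theorems obtain compactness in space by changing the model. A mollification is introduced in \cite{BabFraMor12, FraMor18} for non-associative perfect plasticity, in \cite{DalDeSSol11} for the Cam-Clay model, and in \cite{FraSte13} for the Armstrong--Frederick model. At finite strains a mollification is combined with a gradient term in \cite{SteVik24}. The authors of the latter paper observe that they know of no existence result for non-associative plasticity without mollification, even at small strains.

On the other hand, mechanics has long had a candidate for the right assumption. Hill's criterion \cite{Hil58} requires the second order work $\sigma'\cdot\eps'$ to be positive. By \cite{MaiHue79, RanBru81} this amounts to $h>h_c$, where
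\begin{equation}\label{hc}
 h_c:=\tfrac12\Big(\sqrt{(\mm\cdot\CC\mm)(\nn\cdot\CC\nn)}-\nn\cdot\CC\mm\Big)\ge0 .
\end{equation}
Under this condition the rates are uniquely determined \emph{at a given state} of the body. This does not say that the rates can be integrated in time.

In this paper we prove that they can. If $h$ stays uniformly above $h_c$, then \eqref{law}--\eqref{strain} has a global strong solution for all loads and all linear boundary conditions, and the set of solutions is upper semicontinuous in the $\BV$-norm. The angle between $\mm$ and $\nn$ need not be small. No convexity or variational structure is assumed, and the elasticity tensor may depend on the state. For laws with constant moduli we show that $h>h_c$ is also necessary.

Let us explain where the difficulty lies. Hill's condition bounds the rates in $L^2(\Omega)$, but it gives no information on space derivatives. Approximate solutions could therefore develop finer and finer oscillations, and it would be impossible to pass to the limit in $\lambda\,\mm(z)$. One would like to exclude this by comparing two solutions. However the rates depend discontinuously on the state, since they jump when the yield surface is reached, and the monotonicity argument which overcomes this in the classical case is not available.

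We prove instead that \emph{spatially homogeneous} evolutions are Lipschitz stable, and we apply this fact on small cubes. If the coefficients are frozen at the mean state of a cube, then $g=-F(z)$ satisfies an equation $g'=A\lambda-a+r$, where $A$ is a nonlocal operator, $a$ depends only on time, and $r$ is an error. The first observation is that $A$ is \emph{self-adjoint even when $\mm\ne\nn$}: it is a scalar convolution operator, and it commutes with the reflection $x\mapsto-x$. Thus on small scales a non-associative material is a perturbation of a play operator, whose characteristic is the positive cone of $L^2$. The second ingredient is a weak type estimate for the variation of this play operator. Together with a Meyers estimate, it is just strong enough to absorb the error $r$, including the contribution of the small regions where the state is far from its mean.

Section \ref{S:prel} contains some preliminaries, and the results are stated in Section \ref{S:main}. In Section \ref{S:rate} we reduce the problem to a rate equation and construct approximate solutions. The estimate for the play operator is proved in Section \ref{S:play}, and it is used in Section \ref{S:cell} to obtain the stability of homogeneous states. The proofs of the main results are completed in Section \ref{S:proof}.

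\section{Preliminaries}\label{S:prel}

We denote by $\Sym$ the Euclidean space of symmetric $d\times d$ matrices, by $\one_S$ the characteristic function of a set $S$ and the corresponding multiplication operator, and by $\dual{\cdot}{\cdot}$ and $\norm{\cdot}$ the inner product and the norm of the $L^2$ space under consideration. The symbol $\norm{\cdot}$ is also used for operator norms on $L^2$, and $\norm{\cdot}_q$ is the norm of $L^q$.

\subsection{Absolutely continuous functions}

If $X$ is a Hilbert space, we endow $W^{1,1}(0,T;X)$ with the $\BV$-norm
\[
 \norm{v}_{\BV}:=\sup_{t\in[0,T]}\norm{v(t)}_X+\int_0^T\norm{v'(t)}_X\de t .
\]
If $z\in W^{1,1}(0,T;L^2)$ and $F$ is of class $C^1$ with bounded gradient, then $F(z)\in W^{1,1}(0,T;L^2)$ and the chain rule holds. If $g\in W^{1,1}(0,T;L^2)$ is nonnegative, then by looking at left and right difference quotients we see that for a.e.\ $t$
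\begin{equation}\label{contact}
 g'(t)=0\qquad\text{a.e.\ on }\{g(t)=0\}.
\end{equation}
We will also use the following standard fact. If $b_n$ is uniformly bounded and converges to $b$ in measure, and $w_n\to w$ weakly (strongly) in $L^2$, then $b_nw_n\to bw$ weakly (strongly) in $L^2$.

\subsection{Compatible strains}

Throughout the paper $\Omega\subseteq\ar^d$ is a bounded Lipschitz domain, and
\begin{equation}\label{V}
\begin{cases}
 V\text{ is a closed subspace with }H^1_0(\Omega;\ar^d)\subseteq V\subseteq H^1(\Omega;\ar^d),\\
 v\in V,\ Ev=0\ \Longrightarrow\ v=0 .
\end{cases}
\end{equation}
The main example is the space of displacements vanishing on a part of $\partial\Omega$ of positive surface measure. By Korn's inequality $\norm{Ev}$ is an equivalent norm on $V$. We let $P$ be the orthogonal projection of $L^2(\Omega;\Sym)$ onto $E(V)$.

For $j\in\en$ let $\Pi_j$ be the operator which replaces a function by its mean value on each set $Q\cap\Omega$, where $Q$ is a dyadic cube of side $2^{-j}$, and let $\Pi_\infty:=I$. For finite $j$ these are orthogonal projections of finite rank, they increase with $j$, and they converge strongly to $I$. We set
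\[
 \Gamma_\nu:=\Pi_\nu P\,\Pi_\nu,\qquad \nu\in\en\cup\{\infty\}.
\]
If $Q\subseteq\Omega$ is a dyadic cube of side $2^{-j}$, let $P_Q$ be the orthogonal projection of $L^2(Q;\Sym)$ onto the strains of $Q$-periodic $H^1$ displacements, and set
\[
 \Gamma_{Q,\nu}:=\Pi_\nu P_Q\Pi_\nu,\qquad j\le\nu\le\infty .
\]
All the operators $\Gamma_\nu$ and $\Gamma_{Q,\nu}$ are self-adjoint and lie between $0$ and $I$. Moreover $\Gamma_{Q,\nu}$ vanishes on constants and its range consists of functions with zero mean. Since $P_Q$ is a Fourier multiplier whose symbol is homogeneous of degree zero and smooth away from the origin, the Marcinkiewicz theorem shows that the norm of $\Gamma_{Q,\nu}$ on $L^q(Q;\Sym)$, $2\le q\le4$, is bounded by a constant depending only on $d$.

The next lemma says that $P$ and $P_Q$ act in the same way on rapid oscillations.

\begin{Lem}\label{L:local}
Let $Q$ be a dyadic cube with $\overline Q\subseteq\Omega$, let $U\subseteq\Omega$ be a neighborhood of $\partial Q$, and define $T_Q:L^2(\Omega;\Sym)\to L^2(Q;\Sym)$ by $T_Qw:=(Pw)|_Q-P_Q(w|_Q)$. Then $T_Q\one_{\Omega\setminus U}$ is compact.
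\end{Lem}

\begin{proof}
Let $O\subseteq\Omega$ be open, let $K\subseteq O$ be compact, and let $P_0$ be the projection onto $E(H^1_0(O;\ar^d))$. We claim that $(P-P_0)\one_K$ is compact. Let $w_n\rightharpoonup0$ be supported in $K$ and write $Pw_n=Ev_n$ with $v_n\in V$. Then $v_n\to0$ in $L^2$ by the Korn inequality and the Rellich theorem. If $\chi\in C_c^\infty(O;[0,1])$ equals $1$ near $K$, then
\[
 \norm{Pw_n}^2=\dual{w_n}{E(\chi v_n)}=\dual{P_0w_n}{E(\chi v_n)}\le\norm{P_0w_n}\,\norm{Pw_n}+o(1).
\]
Hence $\norm{Pw_n-P_0w_n}^2=\norm{Pw_n}^2-\norm{P_0w_n}^2\to0$, which proves the claim.

If $O$ is the interior of $Q$, the same argument applies to $P_Q$, with $v_n$ periodic and of zero mean. It follows that $T_Q\one_{Q\setminus U}$ is compact. If instead $K=\overline Q$ and $O$ is the interior of $Q\cup U$, the claim shows that $\one_{\Omega\setminus(Q\cup U)}P\one_Q$ is compact. Its adjoint is $T_Q\one_{\Omega\setminus(Q\cup U)}$.
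\end{proof}

\subsection{A Meyers estimate}

The following is a version of Meyers' theorem \cite{Mey63}. The Cayley transform is used as in \cite{EyrMil99}.

\begin{Lem}\label{L:meyers}
Let $\TT$ be a measurable field of linear maps of $\Sym$, not necessarily symmetric, such that $\TT\zeta\cdot\zeta\ge c_0|\zeta|^2$ for all $\zeta\in\Sym$ and $|\TT|\le C_0$, where $c_0>0$.
\begin{itemize}
\item[(i)] If $\Gamma$ is self-adjoint on $L^2$ and $0\le\Gamma\le I$, then $I-\Gamma(I-\TT)$ is invertible on $L^2$, and the norm of the inverse is bounded in terms of $c_0,C_0$.
\item[(ii)] There is $q\in\,]2,4]$ such that for $\Gamma=\Gamma_{Q,\nu}$ the inverse is also bounded on $L^q$. The exponent and the bound depend only on $d,c_0,C_0$.
\end{itemize}
\end{Lem}

\begin{proof}
Since $|(I+\TT)\zeta|^2-|(I-\TT)\zeta|^2=4\TT\zeta\cdot\zeta$, the field $\KK:=(I-\TT)(I+\TT)^{-1}$ satisfies $|\KK|\le k_0$ for some $k_0=k_0(c_0,C_0)<1$. We have
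\[
 I-\Gamma(I-\TT)=\tfrac12\big(I+(I-2\Gamma)\KK\big)(I+\TT)
\]
and $\norm{I-2\Gamma}\le1$, so (i) follows by a Neumann series. In case (ii) the Riesz--Thorin theorem shows that the norm of $(I-2\Gamma)\KK$ on $L^q$ is at most $(1+k_0)/2$ if $q$ is close enough to $2$. Thus the same series converges on $L^q$.
\end{proof}

\section{Statement of the main results}\label{S:main}

Let $\Z:=\Sym\times\ar^N$ be the state space. We are given $F\in C^1(\Z)$, $\mm:\Z\to\Sym$, $\kk:\Z\to\ar^N$, and symmetric linear maps $\CC(z):\Sym\to\Sym$. With the notation \eqref{n and h} and \eqref{hc}, we assume that for some $\alpha>0$
\begin{align}
 &\nabla F,\ \mm,\ \kk,\ \CC\text{ are bounded and Lipschitz continuous}, \label{A1}\\
 &\CC(z)\zeta\cdot\zeta\ge\alpha|\zeta|^2\qquad\forall z\in\Z,\ \forall\zeta\in\Sym, \label{A2}\\
 &h(z)\ge h_c(z)+\alpha\qquad\text{whenever }|F(z)|\le\alpha. \label{A3}
\end{align}

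\begin{Def}
A triple $(u_D,\ell,z_0)$ is called an \emph{admissible datum} if
\[
 u_D\in W^{1,1}(0,T;H^1(\Omega;\ar^d)),\quad \ell\in W^{1,1}(0,T;V^*),\quad z_0=(\sigma_0,\xi_0)\in L^2(\Omega;\Z),
\]
if $F(z_0)\le0$ a.e., and if $\dual{\sigma_0}{Ev}=\ell(0)v$ for all $v\in V$. A \emph{solution} with this datum is a triple
\[
 u\in W^{1,1}(0,T;H^1(\Omega;\ar^d)),\quad z\in W^{1,1}(0,T;L^2(\Omega;\Z)),\quad \lambda\in L^1(0,T;L^2(\Omega))
\]
which satisfies \eqref{law}--\eqref{strain} a.e.\ in $[0,T]\times\Omega$, together with
\begin{gather}
 u(t)-u_D(t)\in V,\qquad \dual{\sigma(t)}{Ev}=\ell(t)v\qquad\forall v\in V,\ \forall t\in[0,T], \label{equil}\\
 u(0)=u_D(0),\qquad z(0)=z_0 . \notag
\end{gather}
\end{Def}

The following three results will be proved in Section \ref{S:proof}.

\begin{Thm}\label{T:exist}
If \eqref{V} and \eqref{A1}--\eqref{A3} hold, then there exists a solution for every $T>0$ and every admissible datum.
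\end{Thm}

\begin{Thm}\label{T:stab}
Assume \eqref{V} and \eqref{A1}--\eqref{A3}. Let $(u_n,z_n,\lambda_n)$ be solutions with admissible data $(u_{D,n},\ell_n,z_{0,n})$, and suppose that
\[
 \norm{u_{D,n}-u_D}_{\BV}+\norm{\ell_n-\ell}_{\BV}+\norm{z_{0,n}-z_0}\to0 .
\]
Then there is a solution $(u,z,\lambda)$ with datum $(u_D,\ell,z_0)$ such that, along a subsequence,
\[
 \norm{u_n-u}_{\BV}+\norm{z_n-z}_{\BV}+\int_0^T\norm{\lambda_n-\lambda}\de t\to0 .
\]
\end{Thm}

In particular the set of solutions with a given datum is compact in the $\BV$-norm, and the solution depends continuously on the data in this norm wherever it is unique. The threshold $h_c$ is optimal in the following sense.

\begin{Prop}\label{P:sharp}
Let $\CC$ be a constant symmetric positive definite tensor, let $\mm,\nn\in\Sym\setminus\{0\}$ and $h\in\ar$, and consider the law with $N=1$, $\kk=1$, $F(\sigma,\xi)=\nn\cdot\sigma-h\xi$. A solution exists for every $V$ as in \eqref{V} and every admissible datum if and only if $h>h_c$.
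\end{Prop}

\begin{Rem}
We always have $h_c\le\frac14(\mm-\nn)\cdot\CC(\mm-\nn)$. Consider for instance the Drucker--Prager model with rounded apex and linear hardening. Here $d=3$, $\CC$ is isotropic with bulk modulus $K$, $\kk=1$, and
\[
 F=\sqrt{|\sigma_D|^2+a^2}+\mu\operatorname{tr}\sigma-c-h\xi,\qquad
 \mm=\nabla_\sigma\Big(\sqrt{|\sigma_D|^2+a^2}+\beta\operatorname{tr}\sigma\Big),
\]
where $\sigma_D$ is the deviatoric stress, $a>0$, and $\mu$, $\beta$ are the coefficients of friction and dilatancy. Theorems \ref{T:exist} and \ref{T:stab} apply as soon as
\[
 h>\tfrac94K(\mu-\beta)^2 .
\]
Heterogeneous bodies are included in the theorems, since material parameters depending measurably on $x$ can be regarded as components of $\xi$ on which $\kk$ vanishes.
\end{Rem}

\begin{Rem}
We do not claim uniqueness. Yield surfaces with corners are not covered, and neither is the range $h\le h_c$, which contains the perfectly plastic models of \cite{BabFraMor12, FraMor18}.
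\end{Rem}

\section{Reduction to a rate equation}\label{S:rate}

From now on we assume \eqref{A1}--\eqref{A3}. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $d$ and on the constants in these assumptions. We set
\[
 \MM:=\CC\mm,\qquad \NN:=\CC\nn,\qquad H:=\max\{h,h_c+\alpha\}+\nn\cdot\CC\mm .
\]
These functions are bounded and Lipschitz continuous on $\Z$, and $H\ge\alpha$. If \eqref{law} holds and $\lambda$ vanishes where $|F(z)|>\alpha$, then $g:=-F(z)$ satisfies, by \eqref{A3},
\begin{equation}\label{g'}
 \sigma'=\CC\eps'-\lambda\MM,\qquad g'=H\lambda-\NN\cdot\eps' .
\end{equation}
We will use Hill's condition in the following form, which corresponds to the comparison solid of Raniecki and Bruhns \cite{RanBru81}.

\begin{Lem}\label{L:work}
There is a Lipschitz function $\gamma:\Z\to[c,C]$ such that for all $z\in\Z$, $\zeta\in\Sym$, $s\in\ar$
\[
 \WW_z(\zeta,s):=\zeta\cdot(\CC\zeta-s\MM)+\gamma s(Hs-\NN\cdot\zeta)\ge c\,(|\zeta|^2+s^2),
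\]
the coefficients being evaluated at $z$.
\end{Lem}

\begin{proof}
Write $|\zeta|_z^2:=\zeta\cdot\CC(z)\zeta$. Choose $\delta>0$ with $\delta(|\mm|_z+|\nn|_z)\le2\alpha$ for all $z$, and set $\gamma:=(|\mm|_z+\delta)/(|\nn|_z+\delta)$. Then
\[
 \gamma^{-1}|\mm+\gamma\nn|_z^2\le2|\mm|_z|\nn|_z+2\,\nn\cdot\CC\mm+\delta(|\mm|_z+|\nn|_z)\le4H-2\alpha .
\]
Completing the square we get $\WW_z(\zeta,s)\ge|\zeta-\frac s2(\mm+\gamma\nn)|_z^2+\frac12\alpha\gamma s^2$, and the assertion follows.
\end{proof}

Given an admissible datum, let $\tau(t)\in E(V)$ be defined by $\dual{\tau(t)}{Ev}=\ell(t)v$ for $v\in V$, and set
\begin{equation}\label{f}
 f:=(I-P)Eu_D+\tau\in W^{1,1}(0,T;L^2(\Omega;\Sym)).
\end{equation}
In view of the initial conditions, \eqref{strain} and \eqref{equil} amount to $(I-P)(\eps'-f')=0$ and $P(\sigma'-f')=0$, the displacement being recovered from $\eps'$ by Korn's inequality. These two equations are the case $\nu=\infty$ of
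\begin{equation}\label{LS}
 \eps'=\Gamma_\nu(\eps'-\sigma')+f' .
\end{equation}
For finite $\nu$ this is a piecewise constant discretization of the Lippmann--Schwinger equation, of the kind used in computational homogenization (cf.\ \cite{BriDor10}). We say that $(z,\eps',\lambda)$ is a \emph{$\nu$-solution with datum $(f,z_0)$} if $z\in W^{1,1}(0,T;L^2)$, $\eps',\lambda\in L^1(0,T;L^2)$, $z(0)=z_0$, and \eqref{law}, \eqref{compl}, \eqref{LS} hold.

If $w:=\eps'-\sigma'$, then \eqref{LS} gives $\dual{\eps'-f'}{\sigma'-f'}=\dual{\Gamma_\nu w}{(\Gamma_\nu-I)w}\le0$, that is,
\begin{equation}\label{energy}
 \dual{\sigma'}{\eps'}\le\dual{f'}{\sigma'+\eps'-f'},\qquad\text{with equality if }\nu=\infty .
\end{equation}
For a $\nu$-solution we have $\lambda g'=0$ by \eqref{compl} and \eqref{contact}, so that
\begin{equation}\label{work}
 \sigma'\cdot\eps'=\WW_z(\eps',\lambda).
\end{equation}
Hence Lemma \ref{L:work} yields
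\begin{equation}\label{apriori}
 \norm{\eps'(t)}+\norm{\lambda(t)}+\norm{z'(t)}\le C\norm{f'(t)}\qquad\text{for a.e.\ }t .
\end{equation}

\begin{Lem}\label{L:discrete}
Let $\nu\in\en$, let $f$ be Lipschitz continuous in time, and assume that $\Pi_\nu f=f$, $\Pi_\nu z_0=z_0$ and $F(z_0)\le0$. Then there is a $\nu$-solution with datum $(f,z_0)$.
\end{Lem}

\begin{proof}
We work in the range of $\Pi_\nu$, which has finite dimension. For $\eta>0$ we replace \eqref{compl} by $\lambda=F_+/\eta$, where $F_+:=\max\{F(z),0\}$. Equation \eqref{LS} reads
\[
 \big(I-\Gamma_\nu(I-\CC(z))\big)\eps'=\Gamma_\nu(\lambda\MM(z))+f' .
\]
By Lemma \ref{L:meyers}(i) it determines $\eps'$, and \eqref{law} becomes an ordinary differential equation for $z$. The right hand side is locally Lipschitz in $z$ and grows at most linearly, so there is a solution $z_\eta$ on $[0,T]$.

Let $\delta\in\,]0,\alpha]$. As long as $F_+\le\delta$ in $\Omega$, formula \eqref{g'} gives $\WW_z(\eps',\lambda)=\sigma'\cdot\eps'-\gamma(z)(F_+^2)'/(2\eta)$. We integrate by parts in time and use \eqref{energy}, the identity $F_+^2/\eta=F_+\lambda$, and $|\gamma(z)'|\le C(|\eps'|+\lambda)$. This gives
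\[
 c\int_0^t(\norm{\eps'}^2+\norm{\lambda}^2)\de s+\frac c\eta\norm{F_+(t)}^2
 \le C\int_0^t\norm{f'}^2\de s+C\delta\int_0^t(\norm{\eps'}^2+\norm{\lambda}^2)\de s .
\]
We fix $\delta$ so small that the last term can be absorbed. Then $\norm{F_+(t)}^2=O(\eta)$. Since the dimension is finite, for small $\eta$ the value $\delta$ is never reached, and the estimate holds on $[0,T]$.

Along a sequence $\eta\to0$ we therefore have $z_\eta\to z$ uniformly and $(\eps'_\eta,\lambda_\eta)\rightharpoonup(\eps',\lambda)$ in $L^2$. The limit satisfies \eqref{law}, \eqref{LS}, $F(z)\le0$ and $\lambda\ge0$. Finally $\iint\lambda F(z)=\lim\eta\iint\lambda_\eta^2=0$, so \eqref{compl} holds.
\end{proof}

\section{A weak type estimate for the play operator}\label{S:play}

In this section and in the next one, $Q$ is a cube endowed with the Lebesgue measure \emph{normalized to have total mass one}. The mean of a function $w$ on $Q$ is denoted by $\bar w$, and numbers are identified with constant functions.

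Let $J=[t_0,t_1]$, and let $A(t)$, $t\in J$, be self-adjoint operators on $L^2(Q)$, of class $W^{1,1}$ in the operator norm. We assume that for some $0<c_0\le C_0$
\begin{equation}\label{hypA}
 c_0I\le A(t)\le C_0I,\qquad A(t)1\text{ is constant on }Q,\qquad\int_J\norm{A'}\de t\le C_0 .
\end{equation}
We consider $g\in W^{1,1}(J;L^2(Q))$, $\lambda,r\in L^1(J;L^2(Q))$ and $a\in L^1(J)$ such that
\begin{equation}\label{play}
 g'=A\lambda-a+r,\qquad g\ge0,\qquad\lambda\ge0,\qquad\lambda g=0 .
\end{equation}
If $A$ is constant in time, then $A\lambda$ is, up to the sign, the derivative of the output of a play operator. Its characteristic is the positive cone, and the inner product is $\dual{A^{-1}\cdot}{\cdot}$. The point of the following estimates is that they do not depend on $a$.

\begin{Prop}\label{P:play}
Assume \eqref{hypA} and \eqref{play}, and set
\[
 y:=\lambda-\bar\lambda,\qquad D_0:=\norm{g(t_0)-\bar g(t_0)}+\int_J\norm{r}\de t .
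\]
There is a constant $C$, depending only on $c_0$ and $C_0$, such that
\begin{itemize}
\item[(i)] $\big\Vert\int_{t_0}^ty\de s\big\Vert\le CD_0$ for every $t\in J$;
\item[(ii)] for every $\kappa>0$ the integral of $\bar\lambda$ over $\{t\in J:\norm{y}>\kappa\bar\lambda+\norm{r}/c_0\}$ is at most $CD_0/\kappa$.
\end{itemize}
\end{Prop}

\begin{proof}
(i) The operator $A$ preserves the constants and hence also the functions with zero mean. So $w:=g-\bar g$ satisfies $w'=Ay+r-\bar r$. Since $\dual{y}{w}=-\bar\lambda\bar g\le0$, we have
\[
 \dual{A^{-1}w}{w}'\le C\norm{A'}\,\norm{w}^2+C\norm{r}\,\norm{w},
\]
and Gronwall's lemma gives $\norm{w}\le CD_0$ on $J$. Now (i) follows by integrating $y=A^{-1}(w'-r+\bar r)$ by parts.

(ii) Put $(v,w)_t:=\dual{A(t)v}{w}$, $|v|_t^2:=(v,v)_t$ and $b:=A^{-1}r$. Fix $\kappa>0$ and define
\begin{gather*}
 \mathcal K_t:=\{\mu\in L^2(Q):\ \mu\ge0,\ \bar\mu=1,\ |\mu-1|_t\le\kappa\},\\
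 \varphi(t):=\max_{\mu\in\mathcal K_t}\dual{1-\mu}{g(t)} .
\end{gather*}
The set $\mathcal K_t$ is weakly compact and contains $1$. Thus $\varphi\ge0$, and $\varphi(t_0)\le C\kappa D_0$. Let $\beta(t):=c_0^{-1}\int_{t_0}^t\norm{A'}\de s$, so that $|\cdot|_s\le e^{|\beta(t)-\beta(s)|}|\cdot|_t$. If $\mu$ is a maximizer at time $t$, then $1+e^{-|\beta(t)-\beta(s)|}(\mu-1)\in\mathcal K_s$, and therefore
\[
 \varphi(s)\ge e^{-|\beta(t)-\beta(s)|}\dual{1-\mu}{g(s)}\qquad\forall s\in J,
\]
with equality for $s=t$. It follows that $\varphi$ is absolutely continuous. Letting $s\nearrow t$ we also obtain, for a.e.\ $t$,
\begin{equation}\label{phi'}
 \varphi'-\beta'\varphi\le\dual{1-\mu}{g'}=-(\mu-1,y+b)_t .
\end{equation}
We fix such a $t$, at which \eqref{contact} and \eqref{play} hold, and we distinguish two cases.

\emph{Case 1: $\dual{\mu}{g}>0$.} We claim that $(\mu-1,y)_t\ge\kappa^2\bar\lambda$. This is trivial if $\bar\lambda=0$. Otherwise $\pi:=\lambda/\bar\lambda$ is a probability density with $\dual{\pi}{g}=0$. For $0<s\le1$ the density $\mu+s(\pi-\mu)$ gives a larger value than $\mu$ in the definition of $\varphi$, so it does not belong to $\mathcal K_t$:
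\[
 |\mu-1+s(\pi-\mu)|_t>\kappa\ge|\mu-1|_t .
\]
Letting $s\searrow0$ we find $|\mu-1|_t=\kappa$ and $(\mu-1,\pi-\mu)_t\ge0$. Hence $(\mu-1,\pi-1)_t\ge\kappa^2$, which is the claim. So in this case the right hand side of \eqref{phi'} is at most $-\kappa^2\bar\lambda+\kappa|b|_t$.

\emph{Case 2: $\dual{\mu}{g}=0$.} We claim that the right hand side of \eqref{phi'} is at most $2\kappa|b|_t$, and that
\begin{equation}\label{case2}
 |y|_t\le2\kappa\bar\lambda+|b|_t .
\end{equation}
Both assertions are clear if $|y|_t\le|b|_t$, so let $|y|_t>|b|_t$. In particular $\bar\lambda>0$. Both $\lambda$ and $\mu$ vanish outside $\{g=0\}$, so $\dual{\lambda-\bar\lambda\mu}{g'}=0$ by \eqref{contact}. This means that
\[
 \bar\lambda\,(\mu-1,y+b)_t=(y,y+b)_t\ge|y|_t(|y|_t-|b|_t)>0 .
\]
Thus the right hand side of \eqref{phi'} is negative. The first member of the last formula is at most $2\kappa\bar\lambda|y|_t$, which gives \eqref{case2}.

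Let $B\subseteq J$ be the set of times at which \eqref{case2} fails. At a.e.\ such time we are in Case 1, so we have proved that
\[
 \varphi'-\beta'\varphi\le2\kappa|b|_t-\kappa^2\bar\lambda\,\one_B\qquad\text{a.e.\ in }J .
\]
Multiplying by $e^{-\beta}$ and integrating we get $\kappa^2\int_B\bar\lambda\de t\le C\kappa D_0$. Since $|y|_t\ge\sqrt{c_0}\,\norm{y}$ and $|b|_t\le\norm{r}/\sqrt{c_0}$, assertion (ii) follows on replacing $\kappa$ by $\sqrt{c_0}\,\kappa/2$.
\end{proof}

\section{Stability of homogeneous states}\label{S:cell}

Within this section $Q$ is a dyadic cube and $\Gamma:=\Gamma_{Q,\nu}$. The constants do not depend on $Q$ and $\nu$. Given a point $\hat z\in\Z$, we write $\hat\CC,\hat\MM,\hat\NN,\hat H,\hat\kk$ for the values of the coefficients at $\hat z$. For a scalar function $w\in L^2(Q)$ we define
\begin{equation}\label{defA}
 Gw:=\big(I-\Gamma(I-\hat\CC)\big)^{-1}\Gamma(w\hat\MM),\qquad Aw:=\hat Hw-\hat\NN\cdot Gw .
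\end{equation}
Thus $Gw$ is the strain produced in a homogeneous periodic body by the plastic strain $w\,\mm(\hat z)$. The following lemma is the reason why Proposition \ref{P:play} can be applied to a non-associated flow rule.

\begin{Lem}\label{L:sym}
For every $\hat z\in\Z$ the operator $A$ is self-adjoint, $cI\le A\le CI$, $G1=0$, and $A1=\hat H$.
\end{Lem}

\begin{proof}
The operators are bounded by Lemma \ref{L:meyers}(i), and $G1=0$ because $\Gamma$ vanishes on constants.

Let $K:=\hat\NN\cdot G$. By \eqref{defA} we have $K=\Pi_\nu K\Pi_\nu$, so it is enough to show that $K$ is self-adjoint on $X:=\Pi_\nu L^2(Q)$. We regard $Q$ as a torus with the origin at its center. The range of $P_Q$ is invariant under translations. It is also invariant under the reflection $\zeta(x)\mapsto\zeta(-x)$, because $(Ev)(-x)$ is the strain of $x\mapsto-v(-x)$. Hence $\Gamma$, $G$ and $K$ commute with the reflection and with the translations by vectors of $2^{-\nu}\mathbb Z^d$ (with all translations if $\nu=\infty$).

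The complexification of $X$ has an orthonormal basis $(e_k)$ of discrete Fourier modes (ordinary Fourier modes if $\nu=\infty$), and each of them spans a joint eigenspace of these translations. Therefore $Ke_k=s_ke_k$ for some complex numbers $s_k$. Both complex conjugation and reflection map $e_k$ to a multiple of $e_{-k}$. The first gives $s_{-k}=\overline{s_k}$ and the second gives $s_{-k}=s_k$. So every $s_k$ is real and $K$ is self-adjoint.

Finally let $\tau:=\hat\CC Gw-w\hat\MM$ and $\zeta:=Gw-\tau$. Then \eqref{defA} says that $Gw=\Gamma\zeta$, whence $\dual{Gw}{\tau}=\dual{\Gamma\zeta}{(\Gamma-I)\zeta}\le0$. By Lemma \ref{L:work},
\[
 c\norm{w}^2\le\int_Q\WW_{\hat z}(Gw,w)=\dual{Gw}{\tau}+\gamma(\hat z)\dual{Aw}{w}\le\gamma(\hat z)\dual{Aw}{w}. \qedhere
\]
\end{proof}

For $\nu=\infty$ the symbol of $A$ is the quantity whose vanishing signals a shear band in the analysis of Rudnicki and Rice \cite{RudRic75}. We can now prove the main estimate of the paper.

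\begin{Prop}\label{P:cell}
Let $z\in W^{1,1}(0,T;L^2(Q;\Z))$ and $\eps',\lambda\in L^1(0,T;L^2)$ satisfy \eqref{law} and \eqref{compl} on $Q$, and set
\begin{equation}\label{e}
 e:=\eps'-\bar\eps'-\Gamma(\eps'-\sigma').
\end{equation}
Then
\[
 \sup_{t\in[0,T]}\norm{z(t)-\bar z(t)}\le C\exp\Big(C\int_0^T\norm{\eps'}\de t\Big)\Big(\norm{z(0)-\bar z(0)}+\int_0^T\norm{e}\de t\Big).
\]
\end{Prop}

\begin{proof}
We set $g:=-F(z)$, $y:=\lambda-\bar\lambda$, $\psi:=\eps'-\bar\eps'$, $\delta:=\min\{|z-\bar z|,1\}$, and we introduce the functions of time
\[
 \rho:=\norm{\eps'},\qquad \omega:=\norm{y},\qquad v:=\norm{\delta},\qquad R:=\norm{\delta\eps'}+\norm{e}.
\]
Let $S=S(t):=\{\lambda(t)>0\}$. By \eqref{contact} and \eqref{g'} we have $\lambda=\one_S\,\NN\cdot\eps'/H$, so that $\lambda+|z'|\le C|\eps'|$ pointwise.

We freeze the coefficients at $\hat z:=\bar z(t)$. They differ from the true ones by at most $C\delta$, and their time derivatives are bounded by $C\rho$. The operators $G$ and $A$ in \eqref{defA} are smooth functions of the frozen coefficients. Hence they are of class $W^{1,1}$ in time, with $\norm{G'}+\norm{A'}\le C\rho$.

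Let $J=[t_0,t_1]\subseteq[0,T]$ be an interval such that $L:=\int_J\rho\de t\le1$, and set
\[
 D:=\norm{z(t_0)-\bar z(t_0)}+\int_JR\de t<\infty .
\]
We write $O(s)$ for a function whose norm in $L^2(Q)$ is at most $Cs$.

\emph{Step 1: the frozen equation.} We have $\sigma'=\hat\CC\eps'-\lambda\hat\MM+O(R)$. Since $\Gamma$ vanishes on constants, \eqref{e} gives $(I-\Gamma(I-\hat\CC))\psi=\Gamma(y\hat\MM)+O(R)$, that is, $\psi=Gy+O(R)$. Inserting this into \eqref{g'} and \eqref{law} we obtain
\begin{gather}
 g'=A\lambda-a+r,\qquad a:=\hat\NN\cdot\bar\eps',\qquad \norm{r}\le CR, \label{frozen}\\
 (z-\bar z)'=\big(\hat\CC Gy-y\hat\MM,\ y\hat\kk\big)+O(R). \label{fluct}
\end{gather}
Note that $|a|\le C\rho$. By Lemma \ref{L:sym}, Proposition \ref{P:play} applies to \eqref{frozen}, with constants $c_0,C_0$ depending only on our assumptions, and $D_0\le CD$. The first term on the right of \eqref{fluct} is a bounded operator applied to $y$, and the time derivative of this operator has norm at most $C\rho$. Integrating by parts and using Proposition \ref{P:play}(i) we get
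\begin{equation}\label{step1}
 v\le\norm{z-\bar z}\le CD\qquad\text{on }J .
\end{equation}

\emph{Step 2: estimate of $R$ at a fixed time.} We have $\sigma'=\TT\eps'$, where
\[
 \TT\zeta:=\CC(z)\zeta-\one_S\frac{\NN(z)\cdot\zeta}{H(z)}\,\MM(z).
\]
Since $\TT\zeta\cdot\zeta=\WW_z(\zeta,\one_S\NN\cdot\zeta/H)\ge c|\zeta|^2$, Lemma \ref{L:meyers} applies to $\TT$. Let $q>2$ be the exponent it provides, and let $\theta:=2/q\in\,]0,1[$. We have $\TT\bar\eps'=\hat\CC\bar\eps'-(a/\hat H)\one_S\hat\MM+O(\rho v)$. Hence \eqref{e} gives
\[
 \big(I-\Gamma(I-\TT)\big)\psi=\frac a{\hat H}\,\Gamma(\one_S\hat\MM)+O(R_0),\qquad R_0:=\rho v+\norm{e}.
\]
Let $\vartheta:=\min\{|S|,1-|S|\}$. As $\Gamma(\one_S\hat\MM)=-\Gamma(\one_{Q\setminus S}\hat\MM)$, Lemma \ref{L:meyers} shows that $\psi=\psi_1+O(R_0)$ with $\norm{\psi_1}_q\le C|a|\vartheta^{\theta/2}$. Moreover $\norm{\delta}_{2/(1-\theta)}\le v^{1-\theta}$, because $\delta\le1$. By H\"older's inequality,
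\begin{equation}\label{R1}
 R\le CR_0+\norm{\delta\psi_1}\le CR_0+C(|a|v)^{1-\theta}\big(|a|\vartheta^{1/2}\big)^{\theta}.
\end{equation}
On $S$ we have $g'=0$, so $a-\hat H\bar\lambda=Ay+r$ there, while $y=-\bar\lambda$ outside $S$. Therefore
\[
 |a-\hat H\bar\lambda|\,|S|^{1/2}\le C(\omega+R),\qquad \bar\lambda\,(1-|S|)^{1/2}\le\omega,
\]
and consequently $|a|\vartheta^{1/2}\le C(\omega+R)$. Since $|a|v\le CR_0$, from \eqref{R1} we obtain
\[
 R\le CR_0+CR_0^{1-\theta}R^\theta+C(|a|v)^{1-\theta}\omega^\theta .
\]
Let $J_*:=\{t\in J:\omega>4\norm{r}/c_0\}$. Outside $J_*$ we have $\omega\le CR$, so the third term is bounded by a multiple of the second. By Young's inequality we conclude that
\begin{equation}\label{step2}
 R\le CR_0+C\,\one_{J_*}\,v^{1-\theta}|a|^{1-\theta}\omega^\theta\qquad\text{a.e.\ in }J .
\end{equation}

\emph{Step 3: integration in time.} We claim that
\begin{equation}\label{step3}
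 \int_{J_*}|a|^{1-\theta}\omega^\theta\de t\le CL^{1-\theta}D^\theta .
\end{equation}
On $J_*$ we have $\omega>0$, hence $\bar\lambda>0$, and $\norm{r}\le c_0\norm{\lambda}/4$. The identity $\dual{\lambda}{g'}=0$ reads $a\bar\lambda=\dual{A\lambda}{\lambda}+\dual{r}{\lambda}$. Since $\norm{\lambda}^2=\omega^2+\bar\lambda^2$, it follows that
\[
 c\,(\omega^2+\bar\lambda^2)\le a\bar\lambda\le C(\omega^2+\bar\lambda^2)\qquad\text{a.e.\ on }J_* .
\]
For $i\in\mathbb Z$ let $J_i:=\{t\in J_*:2^i<\omega/\bar\lambda\le2^{i+1}\}$. On $J_i$ the last formula gives
\[
 c\,2^{|i|}\omega\le a\le C2^{|i|}\omega .
\]
As $a\le C\rho$, we get $\int_{J_i}\omega\de t\le C2^{-|i|}L$. On the other hand $\omega>2^{i-1}\bar\lambda+\norm{r}/c_0$ on $J_i$, so Proposition \ref{P:play}(ii) yields
\[
 \int_{J_i}\omega\de t\le2^{i+1}\int_{J_i}\bar\lambda\de t\le CD .
\]
Therefore the left hand side of \eqref{step3} is at most
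\[
 C\sum_{i\in\mathbb Z}2^{(1-\theta)|i|}\min\{D,2^{-|i|}L\}.
\]
The terms with $2^{|i|}D\le L$ and those with $2^{|i|}D>L$ form geometric series, each bounded by $CL^{1-\theta}D^\theta$. This proves \eqref{step3}.

\emph{Step 4: conclusion.} From \eqref{step1}, \eqref{step2} and \eqref{step3} we infer that
\[
 D\le\norm{z(t_0)-\bar z(t_0)}+C\int_J\norm{e}\de t+C(L+L^{1-\theta})D .
\]
There is $L_0\in\,]0,1]$, depending only on our assumptions, such that the last term is at most $D/2$ if $L\le L_0$. In this case \eqref{step1} gives
\[
 \sup_J\norm{z-\bar z}\le C\Big(\norm{z(t_0)-\bar z(t_0)}+\int_J\norm{e}\de t\Big).
\]
The interval $[0,T]$ can be divided into at most $1+L_0^{-1}\int_0^T\rho\de t$ intervals with $L\le L_0$, and the proposition follows by iteration.
\end{proof}

\section{Proof of the main results}\label{S:proof}

We return to the unnormalized Lebesgue measure, and we denote by $\norm{\cdot}_T$ the norm of $L^2([0,T]\times\Omega)$. We first deduce from Proposition \ref{P:cell} that oscillations cannot develop. This requires choosing the size of the cubes at a scale which carries little of the energy of the rates.

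\begin{Prop}\label{P:compact}
Let $\nu_n\in\en\cup\{\infty\}$ with $\nu_n\to\infty$, and let $(z_n,\eps_n',\lambda_n)$ be $\nu_n$-solutions with data $(f_n,z_{0,n})$. Assume that $f_n'\to f'$ in $L^2([0,T]\times\Omega)$ and $z_{0,n}\to z_0$ in $L^2(\Omega)$. Then there is an $\infty$-solution $(z,\eps',\lambda)$ with datum $(f,z_0)$ such that, along a subsequence,
\[
 z_n\to z\ \text{ in }C([0,T];L^1(\Omega;\Z)),\qquad (z_n',\eps_n',\lambda_n)\rightharpoonup(z',\eps',\lambda)\ \text{ in }L^2([0,T]\times\Omega).
\]
\end{Prop}

\begin{proof}
In this proof $C$ may also depend on $\Omega$, $T$ and on bounds for the data. By \eqref{apriori} the rates are bounded in $L^2([0,T]\times\Omega)$, and $z_n(t)$ is bounded in $L^2(\Omega)$. Let $w_n:=\eps_n'-\sigma_n'$. Passing to a subsequence, we may assume that the measures $(\int_0^T|w_n|^2\de t)\de x$ converge weakly$^*$ to a finite measure $\pi$ on $\overline\Omega$, and that $a_j:=\lim_n\norm{\Pi_jw_n}_T^2$ exists for every $j\in\en$.

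\emph{Step 1: choice of the cubes.} Let $\eta\in\,]0,1[$. The sequence $(a_j)$ is nondecreasing and bounded, so there is $i\in\en$ such that
\begin{equation}\label{gap}
 \lim_{n\to\infty}\norm{(\Pi_p-\Pi_i)w_n}_T^2=a_p-a_i\le\eta^2\qquad\forall p\in\en,\ p\ge i .
\end{equation}
Since $\Pi_i$ has finite rank, for all large $j\ge i$ we have
\begin{equation}\label{low}
 \norm{(I-\Pi_j)P\,\Pi_i}+\norm{(I-\Pi_j)f'}_T+\norm{(I-\Pi_j)z_0}\le\eta .
\end{equation}
Let $\GG$ be the family of dyadic cubes $Q$ of side $2^{-j}$ such that $\overline Q\subseteq\Omega$ and $\pi(\partial Q)<\eta^2|Q|$. The restriction of $\pi$ to the union of the boundaries of all dyadic cubes is a singular measure, so its Lebesgue density vanishes almost everywhere. Hence we can fix $j$ such that \eqref{low} holds and the cubes of $\GG$ cover $\Omega$ up to a set of measure at most $\eta$.

For every $Q\in\GG$ we choose a neighborhood $U_Q\subseteq\Omega$ of $\partial Q$ which is a finite union of closed dyadic cubes and satisfies $\pi(U_Q)<\eta^2|Q|$. Since $U_Q$ is closed,
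\begin{equation}\label{layer}
 \limsup_{n\to\infty}\sum_{Q\in\GG}\norm{\one_{U_Q}w_n}_T^2\le\eta^2|\Omega| .
\end{equation}
Finally, by Lemma \ref{L:local}, we can fix $p\ge j$ so large that all the operators $\one_{U_Q}$ commute with $\Pi_\nu$ for $\nu\ge p$, and
\begin{equation}\label{high}
 \sum_{Q\in\GG}\norm{T_Q\one_{\Omega\setminus U_Q}(I-\Pi_p)}^2\le\eta^2 .
\end{equation}

\emph{Step 2: the errors.} Let $n$ be so large that $\nu:=\nu_n\ge p$. Define $e_n$ on each $Q\in\GG$ by formula \eqref{e} for the $n$-th solution, and set $e_n:=0$ elsewhere. By \eqref{LS},
\[
 e_n=(I-\Pi_j)f_n'+\Pi_\nu(I-\Pi_j)T_Q\Pi_\nu w_n\qquad\text{on }Q\in\GG .
\]
We split
\[
 \Pi_\nu w_n=\Pi_iw_n+(\Pi_p-\Pi_i)w_n+\one_{U_Q}(\Pi_\nu-\Pi_p)w_n+\one_{\Omega\setminus U_Q}(I-\Pi_p)\Pi_\nu w_n .
\]
The first term is constant on $Q$, so it is annihilated by $P_Q$, and its contribution is estimated by \eqref{low}. For the second term we use \eqref{gap} and the inequality $\sum_Q\norm{T_Qw}^2\le4\norm{w}^2$. For the third we use \eqref{layer} and $\norm{T_Q}\le2$, and for the fourth we use \eqref{high}. Altogether
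\begin{equation}\label{en}
 \limsup_{n\to\infty}\norm{e_n}_T\le C\eta .
\end{equation}

\emph{Step 3: compactness.} Let $K>0$. By Chebyshev's inequality, the cubes $Q\in\GG$ with
\[
 \int_0^T\Big(\frac1{|Q|}\int_Q|\eps_n'|^2\de x\Big)^{1/2}\de t>K
\]
have total measure at most $C/K^2$. On these cubes, and on the part of $\Omega$ not covered by $\GG$, we use the $L^2$ bound for $z_n(t)$. On the remaining cubes we apply Proposition \ref{P:cell} and sum the squares of the resulting estimates. By \eqref{low} and \eqref{en} we find
\[
 \limsup_{n\to\infty}\ \sup_{t\in[0,T]}\norm{z_n(t)-\Pi_jz_n(t)}_1\le C\big(K^{-1}+\eta^{1/2}+e^{CK}\eta\big).
\]
The right hand side can be made arbitrarily small by choosing first $K$ and then $\eta$. Since $\Pi_j$ has finite rank, the sequence $(z_n(t))$ is totally bounded in $L^1$ for every $t$. The functions $z_n$ are equicontinuous in time, so by the Arzel\`a--Ascoli theorem a subsequence converges in $C([0,T];L^1)$ to some $z$.

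\emph{Step 4: the limit.} We may assume that the rates converge weakly. The coefficients evaluated at $z_n$ are uniformly bounded and converge in measure, so \eqref{law} passes to the limit. So do the relations $F(z_n)\le0$, $\lambda_n\ge0$ and $\lambda_n\min\{-F(z_n),1\}=0$, which give \eqref{compl}. The self-adjoint operators $\Gamma_{\nu_n}$ converge strongly to $P$, hence $\Gamma_{\nu_n}w_n\rightharpoonup P(\eps'-\sigma')$. Thus \eqref{LS} holds with $\nu=\infty$.
\end{proof}

In the next two proofs we use rate independence. If $\phi\in L^1(0,T)$ and $\phi\ge1$, then the change of time $s=\int_0^t\phi$, with $\lambda$ transformed as a time derivative, maps solutions to solutions in both directions. It preserves the $\BV$-norms and the integral $\int\norm{\lambda}\de t$.

\begin{proof}[Proof of Theorem \ref{T:exist}]
Let $f$ be given by \eqref{f}. Changing time with $\phi=1+\norm{f'}$, we may assume that $f$ is Lipschitz continuous. Let $f_n:=\Pi_nf$. Let $z_{0,n}$ be obtained by replacing each of the finitely many values of $\Pi_nz_0$ with a nearest point of the closed set $\{F\le0\}$. Then $|z_{0,n}-\Pi_nz_0|\le|z_0-\Pi_nz_0|$ a.e., so $z_{0,n}\to z_0$ in $L^2$. Lemma \ref{L:discrete} provides an $n$-solution with datum $(f_n,z_{0,n})$, and Proposition \ref{P:compact} then gives an $\infty$-solution with datum $(f,z_0)$. As we saw in Section \ref{S:rate}, this is a solution of our problem.
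\end{proof}

\begin{proof}[Proof of Theorem \ref{T:stab}]
The limit datum is admissible. Let $f_n$ and $f$ be given by \eqref{f}. Passing to a subsequence, we may assume that $\phi:=1+\norm{f'}+\sum_n\norm{f_n'-f'}$ is integrable. After the corresponding change of time we have $\norm{f_n'-f'}_T\to0$ by dominated convergence. Thus Proposition \ref{P:compact} applies with $\nu_n=\infty$, and it provides a subsequence and a limit solution $(u,z,\lambda)$.

By \eqref{energy} and \eqref{work}, applied both to the $n$-th solution and to the limit,
\[
 \int_0^T\!\!\int_\Omega\WW_{z_n}(\eps_n',\lambda_n)\de x\de t=\int_0^T\dual{f_n'}{\sigma_n'+\eps_n'-f_n'}\de t\ \longrightarrow\ \int_0^T\!\!\int_\Omega\WW_z(\eps',\lambda)\de x\de t .
\]
Let $B(z)$ be the positive square root of the symmetric matrix of the quadratic form $\WW_z$. By Lemma \ref{L:work}, $B$ and $B^{-1}$ are bounded and continuous on $\Z$. The functions $B(z_n)(\eps_n',\lambda_n)$ converge weakly to $B(z)(\eps',\lambda)$, and we have just seen that their norms converge. Hence they converge strongly in $L^2([0,T]\times\Omega)$, and so does $(\eps_n',\lambda_n)$. By \eqref{law} the same is true of $z_n'$, and by Korn's inequality $u_n'\to u'$ in $L^2(0,T;H^1)$. Since the initial values converge, the theorem follows.
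\end{proof}

The last proof uses a loading with mixed control of mean stress and mean strain, an idea which goes back to Nova \cite{Nov94}.

\begin{proof}[Proof of Proposition \ref{P:sharp}]
Sufficiency follows from Theorem \ref{T:exist}. Let $h\le h_c$ and take $z_0=0$. Write $|\zeta|_\CC^2:=\zeta\cdot\CC\zeta$ and $H_0:=h+\nn\cdot\CC\mm$, and denote mean values over $\Omega$ by a bar. Every solution with $u(0)=0$ satisfies $\xi\ge0$ and $\sigma=\CC(\eps-\xi\mm)$. Hence the constraint $F\le0$ implies
\begin{equation}\label{mean}
 \nn\cdot\CC\bar\eps-H_0\bar\xi\le0 .
\end{equation}
If $H_0\le0$, we take $V=H^1_0$, $\ell=0$ and $u_D(t,x)=t\,\nn x$. Then $\bar\eps=t\nn$, and \eqref{mean} fails for every $t>0$.

If $H_0>0$, then $0<H_0\le\frac12(|\mm|_\CC|\nn|_\CC+\nn\cdot\CC\mm)$, so that $\mm/|\mm|_\CC+\nn/|\nn|_\CC\neq0$. Let $\zeta$ be the positive multiple of this tensor with $|\zeta|_\CC=1$. Then $\zeta\cdot\CC\nn>0$ and
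\[
 (\zeta\cdot\CC\mm)(\zeta\cdot\CC\nn)=\tfrac12(|\mm|_\CC|\nn|_\CC+\nn\cdot\CC\mm)\ge H_0 .
\]
Let $V$ be spanned by $H^1_0$ and the map $x\mapsto\zeta x$, so that \eqref{V} holds. Take $u_D=0$ and $\ell(t)v=t\dual{\CC\zeta}{Ev}$. The mean strain is a multiple of $\zeta$, and \eqref{equil} with $v(x)=\zeta x$ gives $\bar\eps=(t+\bar\xi\,\zeta\cdot\CC\mm)\zeta$. So the left hand side of \eqref{mean} is at least $t\,\zeta\cdot\CC\nn$, which is positive for $t>0$. In both cases there is no solution on any time interval.
\end{proof}

\end{document}
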